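\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{natbib}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Theor}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Corol}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\Sd}{\mathbb S^d}
\newcommand{\B}{\mathbb B^{d+1}}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{{\rm E}}
\newcommand{\PP}{{\rm P}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\tolaw}{\stackrel{\mathcal L}{\to}}

\title{A Short Proof of the Limit Theorem for M\"obius-Invariant Tests of the Spherical Cauchy Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bol\'on and Paindaveine test the spherical Cauchy model by centring the sample with a M\"obius transformation and then evaluating a projection-based uniformity statistic. Their main theorem says that the centring deletes the degree-one spherical harmonics from the limiting null distribution and leaves the other degrees unchanged. We give a short proof of this theorem, including its asymptotic representation, for every dimension and every finite weighting measure. The estimating equation cancels the degree-one component exactly, an algebraic inequality bounds the estimator, and the remainder is handled by one union bound. No Bahadur representation, Donsker theorem or theory of V-statistics with estimated parameters is needed. The argument also covers fixed and local alternatives, as well as the Anderson--Darling weight, which the original theorem excludes.
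\end{abstract}

\section{Introduction}
\label{sec:intro}

Observations that record only a direction, such as wind bearings or palaeomagnetic poles, are points on a sphere; see \citet{MardiaJupp}. Among the parametric models for such data, the spherical Cauchy family of \citet{KM} has the special property of being the orbit of the uniform distribution under the M\"obius group. \citet{BP} turned this property into a goodness-of-fit test. They apply the M\"obius transformation that brings the centre of mass of the sample to the origin, and then compute one of the uniformity statistics of \citet{GP}. For a uniform sample, the latter statistics converge to weighted sums of chi-square variables, with one term for each degree of spherical harmonics, as in \citet{Gine}. The main result of \citet[Theorem~5.1 and Corollary~5.1]{BP} is that, after centring, the limit is the same sum without its first term.

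The difficulty is that the statistic is built from indicator functions evaluated at an estimated parameter. The classical treatment of such statistics is due to \citet{dWR}; see \citet{Cuparic} for an extension, proved by a covering argument going back to \citet{Sukhatme}. It requires a linear expansion of the estimator, differentiability of a mean function, and moment bounds on local oscillations. \citet{BP}, whose proof is the only one we know, establish a variant of that theory and then verify its assumptions. They derive a Bahadur representation from M-estimation theory, prove $L^2$-differentiability of the mean function, and obtain stochastic equicontinuity from the Donsker theorem for Vapnik--Chervonenkis classes. The limit then comes from the theory of degenerate V-statistics.

We replace these steps by three observations. Write the statistic as the squared norm of a sum of Hilbert-space vectors, one for each observation.
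\begin{enumerate}
\item The transformed observations sum to zero, so the linear part of the summand can be subtracted \emph{without changing the statistic}. What is left has a bias quadratic in the estimation error. A crude bound on this error is therefore enough.
\item Such a bound holds deterministically, by averaging a one-line identity over the sample.
\item Once the projection direction is integrated out, the summand is a H\"older continuous function of the observation. Rounding the estimator to a net of polynomial size then has a deterministic and negligible cost, and a union bound over the net finishes the proof.
\end{enumerate}

The underlying ideas have precedents. Projecting out the score is the device of \citet{Neyman}. Its link with maximum likelihood in goodness-of-fit problems is familiar from \citet{Durbin}, and kernels orthogonalized in this way are used by \citet{Escanciano}. The estimator is the conformal barycenter of \citet{DE}, whose existence, uniqueness and equivariance are classical. Error bounds for it, in terms of the same quantities as ours, arise in the Newton--Kantorovich analysis of \citet{CS}. Combining a net with concentration in Hilbert space \citep{McDiarmid,Pinelis} is also standard. Our contribution is to show that these elementary tools suffice. We use no result of \citet{BP}.

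Section~\ref{sec:prelim} lists the facts that we quote. Section~\ref{sec:test} defines the statistic and bounds the estimator. Section~\ref{sec:null} states the main theorem and the two estimates behind it, Section~\ref{sec:nonnull} treats alternatives, and Section~\ref{sec:wrap} concludes. The proofs are in the appendix; the main theorem needs only Appendices~\ref{app:test} and~\ref{app:null}.

Throughout, $d\geq1$ is fixed, $\Sd$ and $\B$ are the unit sphere and open unit ball of $\mathbb R^{d+1}$, and $\nu_d$ is the uniform probability measure on $\Sd$. The letter $C$ denotes a finite positive constant that may change from line to line, but never depends on $n$ or on the points of the sphere or ball being considered.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Spherical Cauchy distributions}

For $a\in\B$, the distribution $\SC(a)$ has density $p_a(x):=\{(1-\|a\|^2)/\|x-a\|^2\}^d$ with respect to $\nu_d$. This is a smooth function of $(a,x)$, and Taylor's formula gives
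\begin{equation}
\label{eq:taylor}
|p_a(x)-1-2d\,a^Tx|\leq C\|a\|^2,\qquad x\in\Sd,\quad \|a\|\leq\tfrac12 .
\end{equation}

\subsection{M\"obius transformations}

For $a\in\B$ and $\|x\|\leq1$, let
\begin{equation}
\label{eq:T}
T_a(x):=\frac{(1-\|a\|^2)(x-a)-\|x-a\|^2a}{1-2a^Tx+\|a\|^2\|x\|^2}.
\end{equation}
This is the map denoted by $\mathcal M_{I,-a}$ in \citet{BP}. It is a M\"obius transformation that maps each of $\B$ and $\Sd$ onto itself, with $T_a(a)=0$ and $T_a^{-1}=T_{-a}$ \citep[Chapter~II]{Ahlfors}. For $x\in\Sd$, the denominator equals $\|x-a\|^2$. A M\"obius transformation that preserves the ball and fixes the origin is an orthogonal map \citep[Theorem~3.4.1]{Beardon}. Hence, for all $a,b\in\B$, there is an orthogonal matrix $R$ with
\begin{equation}
\label{eq:group}
T_a=R\circ T_c\circ T_b,\qquad\text{where } c=T_b(a).
\end{equation}
Finally, by Theorem~2.3 of \citet{KM},
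\begin{equation}
\label{eq:closure}
X\sim\SC(b)\quad\Longrightarrow\quad T_a(X)\sim\SC(T_a(b)).
\end{equation}
In particular, $T_b(X)$ is uniform, and $T_a(U)\sim\SC(-a)$ if $U$ is uniform.

\subsection{Spherical harmonics and bounded differences}

The space $L^2(\nu_d)$ is the orthogonal sum of the spaces $\mathcal H_\ell$ of spherical harmonics of degree $\ell\geq0$, whose dimensions we denote by $m_\ell$. The subspace $\mathcal H_0\oplus\mathcal H_1$ consists of the affine functions. An integral operator whose kernel is a continuous function of $x^Ty$ acts as a scalar on each $\mathcal H_\ell$. This is the Funk--Hecke formula \citep[Chapter~1]{DaiXu}; for $d=1$, it describes convolution with an even function.

We also use the inequality of \citet{McDiarmid}. If $V$ is a function of $n$ independent random variables, and changing any one of them changes $V$ by at most $c$, then
\begin{equation}
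\label{eq:mcd}
\PP[V>\E[V]+\varepsilon]\leq\exp\{-2\varepsilon^2/(nc^2)\},\qquad\varepsilon>0 .
\end{equation}

\section{The sample M\"obius mean and the test statistic}
\label{sec:test}

Let $W$ be a finite nonnegative Borel measure on $[0,1]$. Let $F_d$ be the distribution function of a coordinate of a uniform point on $\Sd$, and let $\HH$ be the $L^2$ space of the measure $d\nu_d(u)\,dW(F_d(s))$ on $\Sd\times[-1,1]$. For $x\in\Sd$, define $g(x)\in\HH$ as the function
\[
(u,s)\mapsto g(x;u,s):=\mathbf 1[u^Tx\leq s]-F_d(s).
\]
Then $\int g\,d\nu_d=0$. Here and below, integrals of $\HH$-valued maps may be computed pointwise in $(u,s)$, by Fubini's theorem. The kernel of \citet{GP} is $\psi(x,y):=\langle g(x),g(y)\rangle_\HH$. Substituting $Ru$ for $u$ shows that $\psi(Rx,Ry)=\psi(x,y)$ for every orthogonal $R$, so $\psi$ depends only on $x^Ty$.

The \emph{sample M\"obius mean} $\hat\phi_n$ of $x_1,\ldots,x_n\in\Sd$ is the maximizer of $a\mapsto\prod_ip_a(x_i)$ over $\B$. Its likelihood equation is
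\begin{equation}
\label{eq:score}
\sum_{i=1}^nT_a(x_i)=0 ,
\end{equation}
and the test statistic of \citet{BP} is
\[
D_n(x_1,\ldots,x_n):=\frac1n\sum_{i,j=1}^n\psi\big(T_{\hat\phi_n}(x_i),T_{\hat\phi_n}(x_j)\big)
=\bigg\|\frac1{\sqrt n}\sum_{i=1}^ng\big(T_{\hat\phi_n}(x_i)\big)\bigg\|_\HH^2 .
\]
The following inequality takes the place of an asymptotic study of $\hat\phi_n$.

\begin{Lem}
\label{lem:bound}
Let $x_1,\ldots,x_n\in\Sd$ have average $\bar x$, and let $\kappa_n$ be the largest eigenvalue of $n^{-1}\sum_ix_ix_i^T$. Then every solution $a\in\B$ of~\eqref{eq:score} satisfies
\[
(1-\kappa_n)\|a\|\leq2\|\bar x\| .
\]
\end{Lem}

It also gives a quick proof of the known facts that the statistic is well defined and invariant.

\begin{Prop}
\label{prop:inv}
Let $x_1,\ldots,x_n\in\Sd$ be distinct, with $n\geq3$. Then $\hat\phi_n$ exists and is the only solution of~\eqref{eq:score} in $\B$. Moreover, $D_n(T_b(x_1),\ldots,T_b(x_n))=D_n(x_1,\ldots,x_n)$ for all $b\in\B$.
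\end{Prop}

Taking $b=\phi$ shows that the distribution of $D_n$ under $\SC(\phi)$ is the same for all $\phi$.

\section{Asymptotic null behaviour}
\label{sec:null}

We state the theorem in the form given by \citet{BP}. For $X\sim\SC(\phi)$, put
\[
\mu_\phi(u,s;\gamma):=\PP[u^TT_\gamma(X)\leq s]-F_d(s),
\qquad
W_\phi:=-\frac{2d}{(d+1)(1-\|\phi\|^2)}\,I .
\]
The proof will show that $\mu_\phi$ is differentiable in $\gamma$ at $\gamma=\phi$. Define
\[
g_\phi(x;u,s):=g(T_\phi(x);u,s)-\{\nabla_\gamma\mu_\phi(u,s;\phi)\}^TW_\phi^{-1}T_\phi(x),
\qquad
h_*^\phi(x,y):=\langle g_\phi(x),g_\phi(y)\rangle_\HH .
\]
Let $A$ and $A_\psi$ be the integral operators on $L^2(\nu_d)$ with kernels $h_*^0$ and $\psi$, and let $\eta_\ell$ be the eigenvalue of $A_\psi$ on $\mathcal H_\ell$.

\begin{Theor}[\citealp{BP}]
\label{th:main}
Let $W$ be a finite nonnegative Borel measure on $[0,1]$, let $\phi\in\B$, and let $X_1,\ldots,X_n$ be i.i.d.\ from $\SC(\phi)$. Then
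\[
D_n(X_1,\ldots,X_n)=\frac1n\sum_{i,j=1}^nh_*^\phi(X_i,X_j)+o_\PP(1)\tolaw\sum_{k\geq1}\lambda_kQ_k ,
\]
where the $\lambda_k$ are the eigenvalues of $A$ and the $Q_k$ are i.i.d.\ $\chi^2_1$. The operator $A$ vanishes on $\mathcal H_0\oplus\mathcal H_1$ and acts as $\eta_\ell$ on $\mathcal H_\ell$ for $\ell\geq2$. The limit is thus distributed as $\sum_{\ell\geq2}\eta_\ell Z_\ell$, with independent $Z_\ell\sim\chi^2_{m_\ell}$.
\end{Theor}

To prove it, we remove from $g$ its linear part and work with
\begin{equation}
\label{eq:gstar}
g_*(x):=g(x)-(d+1)\int(x^Ty)\,g(y)\,d\nu_d(y).
\end{equation}
Since $\int yy^Td\nu_d(y)=I/(d+1)$, we have $\int qg_*\,d\nu_d=0$ for every affine function $q$. Since $g-g_*$ is linear,
\begin{equation}
\label{eq:cancel}
\sum_{i=1}^ng(y_i)=\sum_{i=1}^ng_*(y_i)\qquad\text{whenever}\quad\sum_{i=1}^ny_i=0 .
\end{equation}
By~\eqref{eq:score}, replacing $g$ with $g_*$ therefore leaves $D_n$ unchanged. The next two results show that, after this replacement, the estimation error can be ignored.

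\begin{Lem}
\label{lem:holder}
The maps $g$ and $g_*$ from $\Sd$ to $\HH$ are H\"older continuous with exponent $1/2$.
\end{Lem}

\begin{Prop}
\label{prop:stable}
Let $\Phi:\Sd\to\HH$ be H\"older continuous with exponent $\alpha\in(0,1]$, and assume that $\int q\Phi\,d\nu_d=0$ for every affine $q$. For i.i.d.\ uniform $U_1,\ldots,U_n$, let $S_n(a):=n^{-1/2}\sum_i\Phi(T_a(U_i))$. Then
\[
\sup_{\|a\|\leq n^{-1/3}}\|S_n(a)-S_n(0)\|_\HH=o_\PP(1).
\]
\end{Prop}

As any positive exponent will do, some infinite weighting measures are covered too.

\begin{Corol}
\label{cor:AD}
Theorem~\ref{th:main} holds for every $\sigma$-finite $W$ such that $\int\{t(1-t)\}^\beta\,dW(t)<\infty$ for some $\beta\in(0,1)$. In particular, it holds for the Anderson--Darling weight $dW(t)=dt/\{t(1-t)\}$.
\end{Corol}

\section{Asymptotic non-null behaviour}
\label{sec:nonnull}

The same estimates give Theorems~6.1 and~6.2 of \citet{BP}. In this section, $W$ is finite or as in Corollary~\ref{cor:AD}. The first result concerns fixed alternatives. Its condition on $\phi$ is the first-order condition for the population M\"obius mean.

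\begin{Theor}
\label{th:fixed}
Let $X_1,\ldots,X_n$ be i.i.d.\ from a non-atomic distribution on $\Sd$, and let $\phi\in\B$ satisfy $\E[T_\phi(X_1)]=0$. Then $D_n/n$ converges in probability to $e_\PP:=\|\E[g(T_\phi(X_1))]\|_\HH^2$. Hence the test is consistent if $e_\PP>0$.
\end{Theor}

For local alternatives, let $\tau_n$ be continuous functions on $\Sd$ with $\int\tau_n\,d\nu_d=0$ that converge uniformly to $\tau$. Write $\Pi_\ell$ for the orthogonal projection onto $\mathcal H_\ell$.

\begin{Theor}
\label{th:local}
Fix $\phi\in\B$, and assume that $T_\phi(X_1),\ldots,T_\phi(X_n)$ are i.i.d.\ with density $1+\tau_n/\sqrt n$ with respect to $\nu_d$. Then $D_n\tolaw\sum_{\ell\geq2}\eta_\ell Z_\ell$, where the $Z_\ell$ are independent noncentral $\chi^2_{m_\ell}(\|\Pi_\ell\tau\|^2_{L^2(\nu_d)})$ variables.
\end{Theor}

\section{Wrap up and perspectives}
\label{sec:wrap}

The degree-one term is absent from the limit because it is already absent from the statistic at every sample size. The other terms are unaffected because the scores of the model at uniformity are linear functions, hence orthogonal to all higher harmonics. The Bahadur representation of \citet{BP} remains of interest for inference on $\phi$, but it is not needed for the test, and we have not reproved it.

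The derivation of the limit uses only that $g$ is centred and H\"older continuous and that $\psi$ is invariant under orthogonal maps. It therefore applies to every Sobolev statistic of \citet{Gine} with a H\"older continuous kernel. It would be interesting to know how fast $d$ may grow with $n$ in this argument.

\appendix

\section{Proofs for Section~\ref{sec:test}}
\label{app:test}

\begin{proof}[Proof of Lemma~\ref{lem:bound}]
For $x\in\Sd$, formula~\eqref{eq:T} gives
\[
a^T\{x-T_a(x)\}=\frac{2\{\|a\|^2-(a^Tx)^2\}}{\|x-a\|^2}\geq\frac12\{\|a\|^2-(a^Tx)^2\},
\]
because the numerator is nonnegative and $\|x-a\|\leq2$. Averaging over the sample and using~\eqref{eq:score}, we get $\|a\|\|\bar x\|\geq a^T\bar x\geq\frac12(1-\kappa_n)\|a\|^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inv}]
Let $L(a):=\prod_i(1-\|a\|^2)/\|x_i-a\|^2$, so that the likelihood is $L(a)^d$. Let $2\delta$ be the smallest distance between two sample points. The point nearest to $a$ is at distance at least $1-\|a\|$ from $a$, and the others are at distance at least $\delta$. Hence $L(a)\leq2^n\delta^{2-2n}(1-\|a\|)^{n-2}$, which tends to zero as $\|a\|\to1$. So $L$ has a maximizer. Any maximizer solves~\eqref{eq:score}, since $\nabla\log L(a)=2(1-\|a\|^2)^{-1}\sum_iT_a(x_i)$.

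Now let $a$ solve~\eqref{eq:score}, fix $b\in\B$, and put $y_i:=T_b(x_i)$ and $c:=T_b(a)$. By~\eqref{eq:group},
\begin{equation}
\label{eq:equiv}
T_a(x_i)=R\,T_c(y_i),\qquad i=1,\ldots,n,
\end{equation}
so $c$ solves~\eqref{eq:score} for the sample $(y_i)$. Suppose that $b$ is also a solution for $(x_i)$, which means that $\bar y=0$. The sample $(y_i)$ has $\kappa_n<1$, as three distinct points cannot lie in a set $\{v,-v\}$. Lemma~\ref{lem:bound} then gives $c=0$, that is, $a=b$. This proves uniqueness. For arbitrary $b$, it follows that $c$ is the M\"obius mean of $(y_i)$. The invariance of $D_n$ is now a consequence of~\eqref{eq:equiv} and the orthogonal invariance of $\psi$.
\end{proof}

\section{Proofs for Section~\ref{sec:null}}
\label{app:null}

\begin{proof}[Proof of Lemma~\ref{lem:holder}]
Let $\rho(x,y):=\arccos(x^Ty)$ be the geodesic distance. If $g(x;u,s)\neq g(y;u,s)$, then $\arccos s$ lies between $\rho(u,x)$ and $\rho(u,y)$, so that
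\[
|\rho(u,x)-\arccos s|\leq\rho(x,y)\leq\tfrac\pi2\|x-y\| .
\]
For uniform $u$, the angle $\rho(u,x)$ has a density on $[0,\pi]$ proportional to $\sin^{d-1}$, which is bounded for every $d\geq1$. Thus, uniformly in $s$,
\begin{equation}
\label{eq:band}
\int\{g(x;u,s)-g(y;u,s)\}^2\,d\nu_d(u)\leq C\|x-y\| .
\end{equation}
Integrating over $s$ proves the claim for $g$. The claim for $g_*$ follows because $g-g_*$ is linear.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
Put $r:=n^{-1/3}$, with $n\geq8$, and $\Delta(a):=\|S_n(a)-S_n(0)\|_\HH$. Constants may depend on $\Phi$. Since $T_a(x)$ is smooth in $(a,x)$,
\begin{equation}
\label{eq:hol}
\|\Phi(T_a(x))-\Phi(T_b(x))\|_\HH\leq C\|a-b\|^\alpha,\qquad x\in\Sd,\quad\|a\|,\|b\|\leq\tfrac12 .
\end{equation}

Fix $a$ with $\|a\|\leq r$. The vectors $\xi_i:=\Phi(T_a(U_i))-\Phi(U_i)$ are i.i.d., and $\|\xi_i\|_\HH\leq Cr^\alpha$ by~\eqref{eq:hol}. As $T_a(U_i)$ has density $p_{-a}$ and $\Phi$ is orthogonal to affine functions, \eqref{eq:taylor} gives
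\[
\|\E[\xi_1]\|_\HH=\bigg\|\int\Phi(x)\{p_{-a}(x)-1+2d\,a^Tx\}\,d\nu_d(x)\bigg\|_\HH\leq Cr^2 .
\]
Therefore,
\begin{equation}
\label{eq:second}
\E[\Delta(a)^2]=\E\big[\|\xi_1\|_\HH^2\big]+(n-1)\|\E[\xi_1]\|_\HH^2\leq C(r^{2\alpha}+nr^4)\to0 .
\end{equation}
Changing one $U_i$ changes $\Delta(a)$ by at most $Cr^\alpha/\sqrt n$. Given $\varepsilon>0$, inequalities~\eqref{eq:mcd} and~\eqref{eq:second} show that, for large $n$ and uniformly in $\|a\|\leq r$,
\[
\PP[\Delta(a)>2\varepsilon]\leq\exp(-\varepsilon^2n^{2\alpha/3}/C).
\]

The ball $\{\|a\|\leq r\}$ contains an $n^{-1/\alpha}$-net with at most $Cn^{(d+1)/\alpha}$ points. By~\eqref{eq:hol}, moving $a$ to the nearest point of the net changes $\Delta(a)$ by at most $C/\sqrt n$. Hence, for large $n$,
\[
\PP\Big[\sup_{\|a\|\leq r}\Delta(a)>3\varepsilon\Big]\leq Cn^{(d+1)/\alpha}\exp(-\varepsilon^2n^{2\alpha/3}/C)\to0 .\qedhere
\]
\end{proof}

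\begin{proof}[Proof of Theorem~\ref{th:main}]
The points $U_i:=T_\phi(X_i)$ are i.i.d.\ uniform, and almost surely distinct. Let $\hat a_n$ be their M\"obius mean, and define $S_n$ as in Proposition~\ref{prop:stable} with $\Phi=g_*$.

\medskip
{\sc Step 1: removing the estimator.}
Proposition~\ref{prop:inv} and~\eqref{eq:cancel} give the exact identity $D_n=\|S_n(\hat a_n)\|_\HH^2$. For the sample $(U_i)$, we have $\E[\|\bar U\|^2]=1/n$ and $\kappa_n\to1/(d+1)<1$ in probability. Lemma~\ref{lem:bound} thus yields $\hat a_n=O_\PP(n^{-1/2})$. By Lemma~\ref{lem:holder} and Proposition~\ref{prop:stable}, it follows that $\|S_n(\hat a_n)-S_n(0)\|_\HH=o_\PP(1)$. Since $\E[\|S_n(0)\|_\HH^2]=\int\|g_*\|_\HH^2\,d\nu_d<\infty$, we conclude that
\begin{equation}
\label{eq:repr}
D_n=\|S_n(0)\|_\HH^2+o_\PP(1).
\end{equation}

\medskip
{\sc Step 2: matching the kernel in the statement.}
By~\eqref{eq:closure}, $\mu_\phi(u,s;\gamma)=\int g(y;u,s)\,p_c(y)\,d\nu_d(y)$, where, by~\eqref{eq:T},
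\[
c=T_\gamma(\phi)=-\frac{\gamma-\phi}{1-\|\phi\|^2}+O(\|\gamma-\phi\|^2).
\]
So~\eqref{eq:taylor} shows that $\mu_\phi$ is differentiable at $\gamma=\phi$, with
\[
\nabla_\gamma\mu_\phi(u,s;\phi)=-\frac{2d}{1-\|\phi\|^2}\int y\,g(y;u,s)\,d\nu_d(y)
=(d+1)\,W_\phi\int y\,g(y;u,s)\,d\nu_d(y).
\]
Comparing with~\eqref{eq:gstar}, we find $g_\phi=g_*\circ T_\phi$. Hence $\|S_n(0)\|_\HH^2=n^{-1}\sum_{i,j}h_*^\phi(X_i,X_j)$, and~\eqref{eq:repr} is the claimed representation.

\medskip
{\sc Step 3: the limit.}
Let $\Psi_{\ell,1},\ldots,\Psi_{\ell,m_\ell}$ be a real orthonormal basis of $\mathcal H_\ell$, and let $e_{\ell,j}:=\int\Psi_{\ell,j}\,g\,d\nu_d\in\HH$ be the Fourier coefficients of $g$. We have
\[
\langle e_{\ell,j},e_{\ell',j'}\rangle_\HH=\int\Psi_{\ell,j}\,A_\psi\Psi_{\ell',j'}\,d\nu_d=\eta_\ell\,\mathbf 1[(\ell,j)=(\ell',j')] ,
\]
and Parseval's identity gives $\sum_\ell\eta_\ell m_\ell=\int\|g\|_\HH^2\,d\nu_d<\infty$. The coefficients of $g_*$ are zero for $\ell\leq1$ and equal to $e_{\ell,j}$ for $\ell\geq2$. Since $h_*^0(x,y)=\langle g_*(x),g_*(y)\rangle_\HH$, the same computation for $g_*$ gives the stated description of $A$. Moreover, $g_*=\sum_{\ell\geq2}\sum_j\Psi_{\ell,j}e_{\ell,j}$ in $L^2(\nu_d;\HH)$, so that, almost surely,
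\begin{equation}
\label{eq:series}
\|S_n(0)\|_\HH^2=\sum_{\ell\geq2}\eta_\ell\sum_{j=1}^{m_\ell}N_{\ell,j,n}^2,
\qquad
N_{\ell,j,n}:=\frac1{\sqrt n}\sum_{i=1}^n\Psi_{\ell,j}(U_i).
\end{equation}
By the multivariate central limit theorem, the sum over $2\leq\ell\leq K$ converges in distribution to $\sum_{\ell=2}^K\eta_\ell Z_\ell$. The remaining terms are nonnegative, with total expectation $\sum_{\ell>K}\eta_\ell m_\ell$. This does not depend on $n$ and tends to zero as $K\to\infty$. Markov's inequality then gives $\|S_n(0)\|_\HH^2\tolaw\sum_{\ell\geq2}\eta_\ell Z_\ell$, and~\eqref{eq:repr} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AD}]
With $t=F_d(s)$, we have $\int g(x;u,s)^2\,d\nu_d(u)=t(1-t)$, so $g$ still takes values in $\HH$. The left-hand side of~\eqref{eq:band} is at most
\[
\min\{C\|x-y\|,\,4t(1-t)\}\leq C\|x-y\|^{1-\beta}\{t(1-t)\}^\beta .
\]
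Hence $g$ and $g_*$ are H\"older continuous with exponent $(1-\beta)/2$. The proof of Theorem~\ref{th:main} used the finiteness of $W$ only to obtain these two properties.
\end{proof}

\section{Proofs for Section~\ref{sec:nonnull}}

In both proofs, $U_i:=T_\phi(X_i)$ and $\hat a_n$ is the M\"obius mean of the $U_i$. Recall that $D_n$ can be computed from the $U_i$, by Proposition~\ref{prop:inv}.

\begin{proof}[Proof of Theorem~\ref{th:fixed}]
The distribution of $U_1$ is centred and non-atomic. So, in probability, $\bar U\to0$ and $\kappa_n$ tends to the largest eigenvalue of $\E[U_1U_1^T]$, which is smaller than one. Lemma~\ref{lem:bound} gives $\hat a_n=o_\PP(1)$. By~\eqref{eq:hol} for $g$ and Chebyshev's inequality in $\HH$,
\[
\sqrt{D_n/n}=\bigg\|\frac1n\sum_{i=1}^ng(U_i)\bigg\|_\HH+o_\PP(1)=\|\E[g(U_1)]\|_\HH+o_\PP(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
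Now $\E[f(U_1)]=\int f\,d\nu_d+n^{-1/2}\int f\tau_n\,d\nu_d$, with $\tau_n$ uniformly bounded. This requires three changes in Appendix~\ref{app:null}.

First, $\|\E[\xi_1]\|_\HH\leq Cr^2+Cr^\alpha/\sqrt n$. The bound~\eqref{eq:second} is unchanged up to the constant, so Proposition~\ref{prop:stable} still holds.

Second, we still have $\E[\|\bar U\|^2]\leq C/n$, $\E[\|S_n(0)\|_\HH^2]\leq C$ and $\kappa_n\to1/(d+1)$ in probability. Thus Step~1 yields~\eqref{eq:repr}.

Third, \eqref{eq:series} remains valid by absolute continuity, and
\[
\E[N_{\ell,j,n}^2]\leq\E[\Psi_{\ell,j}(U_1)^2]+\bigg(\int\Psi_{\ell,j}\tau_n\,d\nu_d\bigg)^2\leq C
\]
uniformly in $\ell\geq2$, $j$ and $n$. By Lindeberg's theorem, any finite collection of the $N_{\ell,j,n}$ converges in distribution to independent normal variables with unit variances and means $\int\Psi_{\ell,j}\tau\,d\nu_d$. For fixed $\ell$, the squares of these means sum to $\|\Pi_\ell\tau\|^2_{L^2(\nu_d)}$. The truncation argument of Step~3 now gives the result.
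\end{proof}

\end{document}
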